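\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}

\title{Sharp conditions for Bayesian model choice from summary statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marin, Pillai, Robert and Rousseau showed that a Bayes factor based on a summary statistic is driven by the asymptotic means of that statistic. They assumed conditions on tails, prior masses and densities, and that at least one model reproduces the true mean. We first obtain their theorem with optimal tail exponents. We then assume only that the statistic converges in probability, and prove that the ABC Bayes factor is consistent in prior probability, for all vanishing tolerances, if and only if the priors induce mutually singular laws on the limit. For empirical means, under mild conditions, the same criterion governs the exact Bayes factor at almost every parameter, and two moments suffice in every dimension. We also find the exponential rate of this Bayes factor when neither model reproduces the true mean. Counterexamples show that the criterion cannot hold at almost every parameter without conditions.
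\end{abstract}

\section{Introduction}
\subsection{Summary statistics}

Robert et al.\ (2011) observed that model choice by approximate Bayesian computation (ABC) may be inconsistent, since at best it returns the Bayes factor $B_{12}$ of a summary statistic $T^n$. Marin et al.\ (2014), hereafter MPRR, explained when this happens. Suppose that $T^n$ concentrates at rate $1/v_n$, around $\mu_0$ under the true distribution and around $\mu_i(\theta_i)$ under model $\M_i$. Call $\M_i$ \emph{compatible} if $\mu_0$ is in the closure of the range of $\mu_i$. By their Theorem~1, if only one model is compatible then it is selected. If both are, $B_{12}$ is of order $v_n^{d_2-d_1}$, where $d_i$ is an effective dimension. The theorem requires tail exponents that grow with $d_i$, a power law for the prior masses, and a uniform lower bound on intractable densities. The case of two incompatible models is left aside.

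Later asymptotic work has mostly concerned estimation within one model. Frazier et al.\ (2018) and Li and Fearnhead (2018) describe the ABC posterior at positive tolerance. The former obtain its shape under a tail exponent exceeding the dimension, which is the threshold of our Theorem~\ref{t:given}. For an incompatible model, Frazier et al.\ (2020) study tolerances close to the distance from $\mu_0$ to the range of the means, and Frazier et al.\ (2021) study the synthetic likelihood. Neither covers the exact likelihood of $T^n$. To our knowledge, MPRR remains the strongest general result on $B_{12}$.

Let $\nu_i$ be the law of $\mu_i(\theta_i)$ under the prior. We prove four results.
\begin{enumerate}
\item[--] Theorem~\ref{t:given} contains the theorem of MPRR. Their conditions $\alpha_i>d_i+2$ and $\tau_i>d_i$ become $\alpha_i>d_i$ and $\tau_i\ge d_i$, which are optimal, and their density assumption is weakened to a necessary one.
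\item[--] Theorem~\ref{t:iff} assumes only convergence in probability. Consistency in prior probability at all vanishing tolerances, zero included, is equivalent to $\nu_1\perp\nu_2$.
\item[--] Theorem~\ref{t:ae} gives the same criterion for the exact Bayes factor of an empirical mean, at almost every fixed parameter. It needs two moments of the summands whatever the dimension, and no continuity in the parameter.
\item[--] Theorem~\ref{t:ld} treats empirical means when neither model need be compatible. The model with the smaller Cram\'er transform at $\mu_0$ is selected, at an explicit rate. No exponential moment is required.
\end{enumerate}
One might hope that, for every convergent statistic and all priors, $B_{12}$ is consistent at almost every parameter exactly when $\nu_1\perp\nu_2$. Section~\ref{s:about2} disproves both implications.

Theorems~\ref{t:iff} and \ref{t:ae} are analogues of the full-data results of Doob (1949) and Breiman et al.\ (1964). The martingale argument is unavailable here, because $T^{n+1}$ does not determine $T^n$. We replace it by a covering inequality from nonparametric regression (Stone, 1977; Devroye and Wagner, 1980) and by a summation over large jumps in the spirit of Hsu and Robbins (1947). Theorem~\ref{t:ld} is an analogue of Berk (1966). Large deviations for mixtures were studied by Dinwoodie and Zabell (1992), and were used in ABC algorithms by Viscardi et al.\ (2021).

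\subsection{Beyond the ranges of the means}

\begin{example}\label{e:gl}
Following MPRR, let $\M_1$ be Gaussian and $\M_2$ be Laplace, both with variance one and a $\N(0,4)$ prior on the mean. Take $T^n=n^{-1}\sum y_j^4$. The ranges of $\mu_1$ and $\mu_2$ are $[3,\infty)$ and $[6,\infty)$. If $\mu_0<3$, neither model is compatible, and the Gaussian range is the nearer one. We nonetheless show in Section~\ref{s:ill} that, for $0<\mu_0<0.026$, the Bayes factor selects the Laplace model exponentially fast.
\end{example}

Section~\ref{s:gen} deals with arbitrary statistics and Section~\ref{s:means} with empirical means. Each gives the assumptions, the behaviour of the marginal likelihoods, the consequences for model choice and the counterexamples. Section~\ref{s:ill} contains illustrations and Section~\ref{s:disc} a discussion. The longer proofs are in the Appendix.

\section{Convergence of Bayes factors for arbitrary statistics}\label{s:gen}

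The statistic $T^n\in\R^d$ has true law $G_n$. Under $\M_i$ it has law $G_{i,n}(\cdot|\theta_i)$, where $\theta_i\in\Theta_i\subset\R^{p_i}$ has a proper prior $\pi_i$. For each $n$, these laws have jointly measurable densities $g_n$ and $g_i(\cdot|\theta_i)$ with respect to a common $\sigma$-finite measure. The marginal law $M_{i,n}=\int G_{i,n}(\cdot|\theta)\,\pi_i(d\theta)$ has density $m_i$. With $\B(x,r)$ the closed ball, the exact Bayes factor and the ABC Bayes factor at tolerance $\epsilon>0$ are
\[
B_{12}=B^0_{12}=\frac{m_1(T^n)}{m_2(T^n)},\qquad
B^\epsilon_{12}=\frac{M_{1,n}(\B(T^n,\epsilon))}{M_{2,n}(\B(T^n,\epsilon))}.
\]
The maps $\mu_i:\Theta_i\to\R^d$ are measurable.

\subsection{Assumptions and asymptotic behaviour of the marginal likelihoods}

The letter $C$ denotes a constant that may change from line to line. We use $\lesssim$ and $\asymp$ for comparisons up to constants, and $\lesssim_P$ and $\asymp_P$ for comparisons up to factors bounded in $G_n$-probability. Densities written without an argument are evaluated at $T^n$.

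\begin{enumerate}
\item[(A1)] $v_n\to\infty$ and $v_n(T^n-\mu_0)$ is tight under $G_n$.
\item[(A2)] There are $\alpha_i,\tau_i,x_0>0$ and sets $\F_{n,i}\subset\Theta_i$ with $\pi_i(\F_{n,i}^c)=o(v_n^{-\tau_i})$ such that
\[
G_{i,n}\{v_n|T^n-\mu_i(\theta)|>x\,|\,\theta\}\le Cx^{-\alpha_i}\qquad(\theta\in\F_{n,i},\ 0<x<x_0v_n).
\]
\end{enumerate}
Put $S_{n,i}(u)=\{\theta\in\F_{n,i}:|\mu_i(\theta)-\mu_0|\le u/v_n\}$. The next two assumptions concern compatible models.
\begin{enumerate}
\item[(A3)] For some $c>0$, $\pi_i(S_{n,i}(u))\asymp(u/v_n)^{d_i}$ uniformly in $0<u\le cv_n$.
\item[(A4)] For each $\eta>0$ there are $U,\delta>0$ such that, for large $n$,
\[
G_n\Big\{\int_{S_{n,i}(U)}g_i(T^n|\theta)\,\pi_i(d\theta)\ge\delta\,\pi_i(S_{n,i}(U))\,g_n(T^n)\Big\}\ge1-\eta .
\]
\end{enumerate}
These follow from the corresponding assumptions of MPRR, who require the inequality in (A4) for each $\theta$ rather than on average. The relevant quantity is
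\[
K_{i,n}=\int\big\{1+v_n(|\mu_i(\theta)-\mu_0|\wedge1)\big\}^{-\alpha_i}\,\pi_i(d\theta)+\pi_i(\F_{n,i}^c).
\]
For an incompatible model, the integral is of order $v_n^{-\alpha_i}$. Under (A3), summing over dyadic shells gives
\begin{equation}\label{K}
K_{i,n}\lesssim o(v_n^{-\tau_i})+
\begin{cases}v_n^{-d_i}&\alpha_i>d_i,\\ v_n^{-d_i}\log v_n&\alpha_i=d_i,\\ v_n^{-\alpha_i}&\alpha_i<d_i.\end{cases}
\end{equation}

\begin{lemma}\label{l:marg}
Under (A1) and (A2), $m_i/g_n\lesssim_P K_{i,n}$. If also (A3) holds with $\alpha_i>d_i$ and $\tau_i\ge d_i$, then $m_i/g_n\asymp_P v_n^{-d_i}$ if and only if (A4) holds.
\end{lemma}

As in MPRR, all our upper bounds on marginal likelihoods come from Markov's inequality: for a measure $M$ with density $m$,
\begin{equation}\label{markov}
G_n\{t\in A: m(t)>a\,g_n(t)\}\le M(A)/a .
\end{equation}

\subsection{Bayes factor consistency}

\begin{theorem}\label{t:given}
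Assume (A1) and (A2).
\begin{enumerate}
\item[(a)] If $\M_1$ satisfies (A4) and $K_{2,n}=o\{\pi_1(S_{n,1}(u))\}$ for every $u>0$, then $B_{12}\to\infty$ in probability. The condition on $K_{2,n}$ holds if $\M_1$ satisfies (A3), $\alpha_2>d_1$, $\tau_2\ge d_1$, and $\M_2$ either is incompatible or satisfies (A3) with $d_2>d_1$.
\item[(b)] If both models satisfy (A3) and (A4), with $\alpha_i>d_i$ and $\tau_i\ge d_i$, then $B_{12}\asymp_P v_n^{d_2-d_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (A4), $m_1/g_n\ge\delta\pi_1(S_{n,1}(U))$ with probability at least $1-\eta$. Combine this with Lemma~\ref{l:marg} and \eqref{K}.
\end{proof}

We now discard (A1)--(A4) and keep only the following.
\begin{enumerate}
\item[(A0)] For $i=1,2$ and $\pi_i$-almost every $\theta$, $T^n\to\mu_i(\theta)$ in $G_{i,n}(\cdot|\theta)$-probability.
\end{enumerate}
Let $\P_{i,n}$ be the joint law of $(\theta_i,T^n)$ under $\M_i$. A Bayes factor is \emph{consistent in prior probability} if it tends to $\infty$ in $\P_{1,n}$-probability and to $0$ in $\P_{2,n}$-probability. By the Lebesgue decomposition, there is a Borel set $D$ such that
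\[
\nu_2(D)=0\qquad\text{and}\qquad \nu_1|_{D^c}\ll\nu_2 .
\]
Thus $\nu_1\perp\nu_2$ if and only if $\nu_1(D)=1$.

Call tolerances $\epsilon_n>0$ \emph{coarse} if $|T^n-\mu_i(\theta_i)|/\epsilon_n\to0$ in $\P_{i,n}$-probability for $i=1,2$. Under (A0), coarse tolerances tending to zero exist. For finer tolerances, the negative part of the next theorem uses a non-uniform version of the density assumption of MPRR.
\begin{enumerate}
\item[(A5)] If $\mu_1(\theta_1)=\mu_2(\theta_2)$ and $G_{2,n}(A_n|\theta_2)\to0$, then $G_{1,n}(A_n|\theta_1)\to0$.
\end{enumerate}

\begin{theorem}\label{t:iff}
Assume (A0), and let $0\le\epsilon_n\to0$. Under $\P_{1,n}$:
\begin{enumerate}
\item[(a)] $B^{\epsilon_n}_{12}\to\infty$ in probability on the event $\{\mu_1(\theta_1)\in D\}$;
\item[(b)] if $(\epsilon_n)$ is coarse or (A5) holds, $\log B^{\epsilon_n}_{12}$ is bounded in probability on the event $\{\mu_1(\theta_1)\notin D\}$.
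\end{enumerate}
Hence the Bayes factor is consistent in prior probability for every vanishing sequence of tolerances if and only if $\nu_1\perp\nu_2$. Under (A5), the equivalence holds for each sequence separately, and in particular for $B_{12}$.
\end{theorem}

\begin{proof}
Let $M,M'$ be finite measures. If a set $H$ is covered by $N$ balls of radius $\epsilon/2$, then
\begin{equation}\label{cover}
\int_H\frac{M(dt)}{M(\B(t,\epsilon))}\le N,
\end{equation}
because each of these balls is contained in $\B(t,\epsilon)$ for every one of its points $t$. A ball of radius $a\epsilon$ is covered by $(1+4a)^d$ such balls. Writing $A^r$ for the closed $r$-neighbourhood of $A$, Fubini's theorem gives
\begin{equation}\label{stone}
\int_A\frac{M'(\B(t,a\epsilon))}{M(\B(t,\epsilon))}\,M(dt)\le(1+4a)^dM'(A^{a\epsilon}).
\end{equation}
For $\epsilon=0$ the same bound is immediate, with a ratio of densities as integrand.

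(a) Fix $b,\eta>0$. Choose a compact $F\subset D$ with $\nu_1(D\setminus F)<\eta$, and then $\delta>0$ with $\nu_2(F^{2\delta})<\eta/b$. Once $\epsilon_n\le\delta$, Markov's inequality and \eqref{stone} with $A=F^\delta$ yield
\[
\P_{1,n}\{\mu_1(\theta_1)\in D,\ B^{\epsilon_n}_{12}\le b\}\le\eta+\P_{1,n}\{|T^n-\mu_1(\theta_1)|>\delta\}+5^d\,b\,M_{2,n}(F^{2\delta}).
\]
By (A0), the middle term vanishes and $M_{2,n}\to\nu_2$ weakly. The upper limit is therefore at most $(1+5^d)\eta$.

(b) By \eqref{stone}, $1/B^{\epsilon_n}_{12}$ has mean at most $5^d$ under $\P_{1,n}$. It remains to show that, whenever $b_n\to\infty$,
\begin{equation}\label{goal}
\P_{1,n}\{\mu_1(\theta_1)\notin D,\ B^{\epsilon_n}_{12}>b_n\}\to0 .
\end{equation}

Suppose first that $\epsilon=\epsilon_n$ is coarse, and put
\[
A_n=\{x:M_{1,n}(\B(x,5\epsilon/4))>b_nM_{2,n}(\B(x,3\epsilon/4))\}.
\]
If $x\in A_n$ and $|t-x|\le\epsilon/4$, then $M_{1,n}(\B(t,2\epsilon))>b_nM_{2,n}(\B(t,\epsilon/2))$. So \eqref{stone}, with $M=M_{2,n}$ and $a=4$, gives
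\[
\nu_2(A_n)\le17^d/b_n+\P_{2,n}\{|T^n-\mu_2(\theta_2)|>\epsilon/4\}\to0 .
\]
By absolute continuity, $\nu_1(A_n\setminus D)\to0$. If $B^\epsilon_{12}>b_n$ and $|T^n-\mu_1(\theta_1)|\le\epsilon/4$, then $\mu_1(\theta_1)\in A_n$. This proves \eqref{goal}.

Suppose instead that (A5) holds, and let $A_n$ be the set of values of $T^n$ for which $B_{12}^{\epsilon_n}>b_n$. By \eqref{stone}, $M_{2,n}(A_n)\le5^d/b_n$. Any subsequence thus has a further subsequence along which $G_{2,n}(A_n|\theta_2)\to0$ for $\pi_2$-almost every $\theta_2$. By Lusin's theorem, the image of these $\theta_2$ under $\mu_2$ contains a Borel set of full $\nu_2$-measure. It therefore contains $\mu_1(\theta_1)$ for almost every $\theta_1$ with $\mu_1(\theta_1)\notin D$. Now (A5) and dominated convergence give \eqref{goal}.

If $\nu_1\perp\nu_2$, apply (a) to both models. Otherwise $\nu_1(D^c)>0$, and (b) excludes consistency.
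\end{proof}

\subsection{About the assumptions}\label{s:about1}

\emph{The exponents in Theorem~\ref{t:given} are optimal.} Take $d=1$, $G_n=\N(0,v_n^{-2})$ and $\mu_i(\theta)=\theta$. Let $\M_1$ be $\N(\theta,v_n^{-2})$, with prior density $d_1\theta^{d_1-1}$ on $[0,1]$. It contains $G_n$, and $m_1/g_n\asymp_Pv_n^{-d_1}$. For any prior $\pi_2$, define
\[
G_{2,n}(\cdot|\theta)=(1-w)\,\N(\theta,v_n^{-2})+w\,G_n,\qquad w=\tfrac12\{1+v_n(|\theta|\wedge1)\}^{-\alpha_2}.
\]
Then (A2) holds with $\F_{n,2}=\Theta_2$ and $x_0=1$. Indeed, if $x\le2v_n|\theta|$ then $w\le(x/2)^{-\alpha_2}$, and otherwise only Gaussian tails appear. Assumption (A4) holds because $w\le1/2$.

Since $m_2/g_n\ge K_{2,n}/2$, the bound of Lemma~\ref{l:marg} is attained for every prior. If $\alpha_2\le d_1$, then $B_{12}\lesssim_P1$ even when $\M_2$ is incompatible. If $\pi_2$ has density $d_2\theta^{d_2-1}$ on $[0,1]$ and $\alpha_2=d_2$, then $K_{2,n}\asymp v_n^{-d_2}\log v_n$ and the conclusion of (b) fails.

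For the sieve exponent, let $\pi_2$ be uniform on $(1,2]$. Let $G_{2,n}(\cdot|\theta)$ equal $G_n$ for $\theta\le1+v_n^{-d_1}$, and $\N(\theta,v_n^{-2})$ otherwise. Then (A2) holds for all $\alpha_2$ and all $\tau_2<d_1$, while $B_{12}\lesssim_P1$.

\emph{Two incompatible models require more structure.} Take $G_n=\N(0,1/n)$ and the single laws $(1-w_{i,n})\N(i,1/n)+w_{i,n}G_n$, with $e^{-2\sqrt n}\le w_{i,n}\le e^{-\sqrt n}$. Assumption (A2) holds for all exponents. Yet $B_{12}=\{1+o_P(1)\}w_{1,n}/w_{2,n}$, and this ratio can be any sequence between $e^{-\sqrt n}$ and $e^{\sqrt n}$.

\section{Convergence of Bayes factors for empirical means}\label{s:means}

In this section $T^n=n^{-1}\sum_{j\le n}X_j$, where $X_j=h(y_j)$. Under $\M_i$, the $X_j$ are independent with common law $P_{i,\theta}$ on $\Gamma=\R^{d'}\times\Z^{d-d'}$. Let $\lambda$ be the product of Lebesgue and counting measures on $\Gamma$, and put $\lambda_n(A)=\lambda(\Gamma\cap nA)$. We write $P^{(n)}$ for the law of the mean of $n$ independent draws from $P$.

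\subsection{Assumptions and asymptotic behaviour of the marginal likelihoods}

Call $P$ \emph{regular}, with constants $k\ge1$ and $c,r\in(0,1)$, if $P^{*k}\ge cQ$, where $Q$ is the uniform probability on a box $z+[0,r]^{d'}\times\{0,1\}^{d-d'}\subset\Gamma$. On $\R^d$, every law with a non-zero absolutely continuous part is regular, with $k=2$. On $\Z^d$, a law is regular if the differences of its support points generate $\Z^d$. The assumptions are as follows.
\begin{enumerate}
\item[(B1)] For $i=1,2$ and $\pi_i$-almost every $\theta$, $P_{i,\theta}$ is regular.
\item[(B2)] $P_{i,\theta}$ has mean $\mu_i(\theta)$, and $\sigma_i(\theta)^2=1+\int|x-\mu_i(\theta)|^2P_{i,\theta}(dx)$ has finite moments of all orders under $\pi_i$.
\item[(B3)] For $\nu_i$-almost every $x$, $\limsup_{s\to0}\nu_i(\B(x,2s))/\nu_i(\B(x,s))<\infty$.
\end{enumerate}
Assumption (B2) asks for only two moments of $X_j$ given $\theta$. The doubling condition (B3) is weaker than requiring (A3) at almost every point. It holds for any countable sum of atoms and of measures with densities on smooth submanifolds.

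Define
\[
\Lambda(\xi)=\log\int e^{\xi\cdot x}P(dx),\qquad\Lambda^*(t)=\sup_\xi\{\xi\cdot t-\Lambda(\xi)\}.
\]
Let $J$ equal $\Lambda^*$ on the interior of $\{\Lambda^*<\infty\}$, and $+\infty$ elsewhere. Subscripts $i,\theta$ indicate that $P=P_{i,\theta}$.

\begin{lemma}\label{l:loc}
Let $P$ be regular with constants $k,c,r$.
\begin{enumerate}
\item[(a)] For all Borel sets $A$, $P^{(n)}(A)\le Cn^{-d/2}\lambda_n(A)+Ce^{-n/C}$, with $C=C(d,k,c,r)$.
\item[(b)] Suppose that $P$ has mean $\mu$ and $\int|x-\mu|^2P(dx)\le\sigma^2$. For every $R$ there are $\delta>0$ and $n_0$, depending only on $d,k,c,r,\sigma,R$, such that $P^{(n)}\ge\delta n^{-d/2}\lambda_n$ on $\B(\mu,R/\sqrt n)$ for $n\ge n_0$.
\item[(c)] If $J(t)<\infty$ and $\eta>0$, there are $\delta>0$ and $n_0$ such that $P^{(n)}\ge e^{-n\{J(t)+\eta\}}\lambda_n$ on $\B(t,\delta)$ for $n\ge n_0$.
\end{enumerate}
\end{lemma}

Parts (a) and (b) show that (A5) holds for regular laws with finite variance. They also give lower bounds on marginal likelihoods. Let $G_n=P_0^{(n)}$, where $P_0$ is regular with mean $\mu_0$ and finite variance. Let $M_n$ be measures with densities $m$, and let $a_n>0$. Suppose that for every $R$ there is $\delta>0$ such that, for large $n$,
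\begin{equation}\label{minor}
M_n\ge\delta a_nn^{-d/2}\lambda_n\quad\text{on }\B(\mu_0,R/\sqrt n).
\end{equation}
Then $m/g_n\gtrsim_Pa_n$. Indeed, the part $A$ of this ball where $m\le\eta a_ng_n$ has $M_n(A)\le\eta a_n$. Hence $n^{-d/2}\lambda_n(A)\le\eta/\delta$, and $G_n(A)\le C\eta/\delta+o(1)$ by (a).

The matching upper bound is the step that removes the tail exponents.

\begin{lemma}\label{l:max}
Assume (B2), and (B3) for $\nu_1$. For $i=1,2$, for $\nu_1$-almost every $x$ and for every $R$,
\[
\limsup_{n\to\infty}\frac{M_{i,n}(\B(x,R/\sqrt n))}{\nu_1(\B(x,1/\sqrt n))}<\infty .
\]
For $i=2$, the upper limit is zero at $\nu_1$-almost every $x\in D$.
\end{lemma}

We use Besicovitch's differentiation theorem (Mattila, 1995, Chapter~2). For finite measures $\rho,\nu$ on $\R^d$ and $\nu$-almost every $x$, the ratio $\rho(\B(x,s))/\nu(\B(x,s))$ tends, as $s\to0$, to the density at $x$ of the absolutely continuous part of $\rho$.

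\subsection{Bayes factor consistency}

\begin{theorem}\label{t:ae}
Assume (B1)--(B3). For $\pi_1$-almost every $\theta_1$, under $G_n=G_{1,n}(\cdot|\theta_1)$,
\[
B_{12}\to\infty\ \text{ in probability if }\mu_1(\theta_1)\in D,\qquad B_{12}\asymp_P1\ \text{ otherwise.}
\]
In particular, $B_{12}$ is consistent at almost every parameter of both models if and only if $\nu_1\perp\nu_2$.
\end{theorem}

\begin{proof}
Write $x=\mu_1(\theta_1)$ and $a_n=\nu_1(\B(x,1/\sqrt n))$. A $\nu_1$-null set of values of $x$ corresponds to a $\pi_1$-null set of values of $\theta_1$. By Lemma~\ref{l:max} and \eqref{markov}, for almost every $x$ we have $m_i/g_n\lesssim_Pa_n$, and $m_2/g_n=o_P(a_n)$ if $x\in D$.

Up to a null set, partition $\Theta_i$ into countably many measurable sets on which $\sigma_i$ is bounded and the laws are regular with common constants. This is possible because $c$, $r$ and the box can be chosen rational. Let $\nu_i=\sum_l\nu_i^l$ be the corresponding decomposition.

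For $\nu_1$-almost every $x$, some $\nu_1^l$ has positive density at $x$ with respect to $\nu_1$. For $\nu_1$-almost every $x\notin D$, the same is true of some $\nu_2^l$. In either case $\nu_i^l(\B(x,1/\sqrt n))\gtrsim a_n$. Apply Lemma~\ref{l:loc}(b), with $R+1$ in place of $R$, to the parameters of the $l$th set whose means lie in this ball. Integrating over them gives \eqref{minor} for $M_{i,n}$. So $m_1/g_n\gtrsim_Pa_n$, and also $m_2/g_n\gtrsim_Pa_n$ when $x\notin D$.
\end{proof}

\subsection{Incompatible models}

Define
\[
I_i(t)=\operatorname*{ess\,inf}_{\theta\sim\pi_i}J_{i,\theta}(t),\qquad
\underline I_i(t)=\lim_{\delta\to0}\ \inf_{\B(t,\delta)}I_i .
\]
The first part of the next theorem does not require independent data. We only assume the following about the true law.
\begin{enumerate}
\item[(B4)] $T^n\to\mu_0$ in $G_n$-probability, and $G_n(A_n)\to0$ whenever $\lambda_n(A_n)$ decreases exponentially fast.
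\end{enumerate}
By Lemma~\ref{l:loc}(a), this holds for independent draws from any regular law with mean $\mu_0$. The second part uses light tails.
\begin{enumerate}
\item[(B5)] The laws $P_{i,\theta}$ are regular with common constants and with boxes in a bounded set; $\sup_\theta\Lambda_{i,\theta}(\xi)<\infty$ for every $\xi$; and $\sup_\theta\Lambda^*_{i,\theta}$ is bounded near $\mu_0$.
\end{enumerate}

\begin{theorem}\label{t:ld}
(a) Assume (B1) and (B4). If $I'<\underline I_i(\mu_0)$ and $I''>I_i(\mu_0)$, then each of the bounds
\[
m_i/g_n\le e^{-nI'},\qquad m_i/g_n\ge e^{-nI''}
\]
holds with probability tending to one. Hence $B_{12}\to\infty$ exponentially fast if $I_1(\mu_0)<\underline I_2(\mu_0)$. If both $I_i$ are finite and lower semicontinuous at $\mu_0$, then
\[
n^{-1}\log B_{12}\to I_2(\mu_0)-I_1(\mu_0)\quad\text{in probability.}
\]
(b) Assume (B5), and let $G_n=P_0^{(n)}$, with $P_0$ regular, of mean $\mu_0$ and finite variance. Then, whichever models are compatible,
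\[
B_{12}\asymp_P\frac{L_{1,n}(T^n)}{L_{2,n}(T^n)},\qquad L_{i,n}(t)=\int e^{-n\Lambda^*_{i,\theta}(t)}\,\pi_i(d\theta).
\]
\end{theorem}

\begin{proof}[Proof of (a)]
Choose $\eta,\delta>0$ such that $I_i\ge I'+\eta$ on $\B(\mu_0,2\delta)$. For almost every $\theta$, $J_{i,\theta}\ge I'+\eta$ at all rational points of this ball. The set $\{\Lambda^*_{i,\theta}<\infty\}$ has non-empty interior, since $k\Lambda_{i,\theta}\ge\log c+\log\int e^{\xi\cdot x}Q(dx)$. The convex function $\Lambda^*_{i,\theta}$ is continuous on that interior, and upper semicontinuous along segments of its domain. Therefore $\Lambda^*_{i,\theta}\ge I'+\eta$ on $\B(\mu_0,\delta)$.

For a compact convex set $F$, Chernoff's bound and the minimax theorem give $P^{(n)}(F)\le\exp(-n\inf_F\Lambda^*)$ for every $n$. So $M_{i,n}(\B(\mu_0,\delta))\le e^{-n(I'+\eta)}$, and \eqref{markov} proves the upper bound.

For the lower bound, take $\eta=\{I''-I_i(\mu_0)\}/3$. The parameters with $J_{i,\theta}(\mu_0)\le I_i(\mu_0)+\eta$ have positive prior mass. By countable additivity, Lemma~\ref{l:loc}(c) holds with the same $\delta$ and $n_0$ on a subset of positive mass. Thus $M_{i,n}\gtrsim e^{-n(I''-\eta)}\lambda_n$ on $\B(\mu_0,\delta)$. The part $A_n$ of this ball where $m_i<e^{-nI''}g_n$ has $M_{i,n}(A_n)\le e^{-nI''}$. Hence $\lambda_n(A_n)\lesssim e^{-n\eta}$, and (B4) completes the proof.
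\end{proof}

Part (b), a form of the saddlepoint approximation of Daniels (1954), is proved in the Appendix.

The semicontinuity in (a) holds if $\sup_\theta\Lambda^*_{i,\theta}$ is bounded near $\mu_0$, since the non-negative convex functions $\Lambda^*_{i,\theta}$ are then uniformly Lipschitz near $\mu_0$.

Part (b) resolves ties. Suppose in addition that $\Theta_i$ is a compact rectangle, that the prior density is bounded below, and that $\Lambda^*_{i,\theta}(t)$ is Lipschitz in $\theta$, uniformly for $t$ near $\mu_0$. Then $n^{-p_i}e^{-nI_i}\lesssim L_{i,n}\le e^{-nI_i}$ near $\mu_0$, so that
\[
\log B_{12}=n\{I_2(T^n)-I_1(T^n)\}+O_P(\log n).
\]
If $I_1(\mu_0)=I_2(\mu_0)$ and the gradients at $\mu_0$ exist and differ, $n^{-1/2}\log B_{12}$ has a centred non-degenerate Gaussian limit. Each model is then decisively selected with limiting probability $1/2$, as Yang and Zhu (2018) found for full-data Bayes factors.

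\subsection{About the assumptions}\label{s:about2}

\emph{Regularity cannot be dropped.} Consider two single laws on $\{0,1,\sqrt2\}$ which give to $(1,\sqrt2)$ the probabilities $(\sqrt2/8,1/4)$ and $(\sqrt2/4,1/8)$. Their means agree, so $\nu_1=\nu_2$. But $T^n$ determines the three counts, so $B_{12}$ is the full likelihood ratio and is consistent. In particular, (A5) cannot be omitted from Theorem~\ref{t:iff}(b).

Such statistics can still be analysed. If all the laws have the same finite support, the differences of its points generate a group isomorphic to some $\Z^b$. After a translation, the isomorphism turns $T^n$ into an equivalent empirical mean whose laws are regular.

\emph{Doubling cannot be dropped.} Let $P_{1,\theta}=\N(\theta,1)$ and $P_{2,\theta}=\N(\theta,16)$, with $\theta=\sum_{j\ge2}\omega_je^{-j^2}$. The digits $\omega_j$ are independent Bernoulli variables, of mean $1/j$ under $\pi_1$ and $1/(2j)$ under $\pi_2$. The number of ones up to rank $j$ is almost surely equivalent to $\log j$ under $\pi_1$ and to $\frac12\log j$ under $\pi_2$. Hence $\nu_1\perp\nu_2$.

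Fix a $\pi_1$-typical $\theta$ and generate the data from $P_{1,\theta}$. Let $j\to\infty$ through the ranks with $\omega_j=1$, and take $n=\lceil4e^{2j^2}\log j\rceil$. Let $w_i$ be the $\pi_i$-probability of agreeing with $\theta$ in all digits before the $j$th. Then $w_1\ge1/j!$ and $w_2\ge w_1j^{-\log2+o(1)}$.

Measure distances in units of $n^{-1/2}$. The statistic is at distance $O_P(1)$ from $\theta$. Parameters that first differ from $\theta$ at rank $j$ are at distance $\{2+o(1)\}\sqrt{\log j}$, and those that differ earlier are at distance at least $e^j$. The Lebesgue densities therefore satisfy
\[
m_1\lesssim_P\sqrt n\,w_1/j,\qquad m_2\ge\sqrt n\,w_2\,j^{-1/8+o_P(1)} .
\]
Since $\log2<7/8$, $B_{12}\to0$ along this subsequence. Thus the Bayes factor is inconsistent at almost every parameter of $\M_1$, although it is consistent in prior probability by Theorem~\ref{t:iff}.

\emph{The null set in Theorem~\ref{t:ae} cannot be dropped.} Suppose that the centred moments of order $p\ge2$ are bounded in $\theta$. The inequality of Fuk and Nagaev (1971) gives
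\[
G_{i,n}\{\sqrt n\,|T^n-\mu_i(\theta)|>x\,|\,\theta\}\le C(e^{-x^2/C}+n^{1-p/2}x^{-p}).
\]
So (A2) holds with $\alpha_i=2p-2$, and Theorem~\ref{t:given}(a) applies at a prescribed parameter when $p>1+d_1/2$. This threshold cannot be lowered.

Indeed, let $d\ge3$ and $2\le p<q<1+d/2$. Let $\M_1$ be the location model with standard Gaussian noise and standard Gaussian prior on $\R^d$, and let the true parameter be zero. Let $\M_2$ be the single law of $Z+(1-W)e_1$. Here $e_1$ is a unit vector, $Z$ is standard Gaussian, and $W$ is independent of $Z$. It equals $2^j$ with probability $c2^{-jq}$ for $j\ge1$, and $0$ otherwise. Choose $c$ so that $\E W<1$. Then $\M_2$ is incompatible and has a finite $p$th moment.

Take $n=\lfloor2^j/(1-\E W)\rfloor$. With probability at least of order $n^{1-q}$, exactly one of the $n$ copies of $W$ equals $2^j$ and the others sum to $n\E W+O(\sqrt n)$. Given this, $T^n$ is Gaussian with variance $1/n$ in each direction and mean $O(n^{-1/2})$. Therefore $m_2\gtrsim_Pn^{1-q+d/2}\to\infty$, while $m_1$ is bounded.

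\section{Illustrations}\label{s:ill}

\subsection{Gaussian versus Laplace distributions}

In Example~\ref{e:gl}, $\mu_1(\theta)=\theta^4+6\theta^2+3$ and $\mu_2=\mu_1+3$. Assumptions (B1)--(B3) hold, and we can take $D=[3,6)$. By Theorem~\ref{t:ae}, for almost every Gaussian parameter, the Bayes factor is consistent exactly when $\theta^4+6\theta^2<3$. For almost every Laplace parameter it stays bounded away from $0$ and $\infty$.

Now assume (B4) with $0<\mu_0<3$. Let $Q_t$ have density proportional to $e^{-y^4/(4t)}$. Its fourth moment is $t$ and its entropy is $H(t)=\frac14+\log\int e^{-y^4/(4t)}dy$. Taking $\xi=-1/(4t)$ and bounding the Gaussian density by its maximum gives
\[
\Lambda^*_{1,\theta}(t)\ge\tfrac12\log(2\pi)-H(t).
\]
By Jensen's inequality, $\Lambda^*_{2,\theta}(t)$ is at most the Kullback--Leibler divergence of $Q_t$ from the Laplace law. Hence
\[
\Lambda^*_{2,\theta}(t)\le\tfrac12\log2-H(t)+\sqrt2\,(t^{1/4}+|\theta|).
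\]
It follows that $\underline I_1(\mu_0)-I_2(\mu_0)\ge\frac12\log\pi-\sqrt2\,\mu_0^{1/4}$, which is positive for $\mu_0<0.026$. Theorem~\ref{t:ld}(a) proves the claim of Example~\ref{e:gl}. By contrast, any fixed tolerance strictly between $3-\mu_0$ and $6-\mu_0$ selects the Gaussian model.

\subsection{Nested models with heavy tails}

Consider the sample mean in a location model on $\R^d$, with multivariate Student noise on three degrees of freedom. The location has a prior density on $\R^d$ under $\M_2$, and a prior density on a proper subspace under $\M_1$. A single large observation shows that (A2) fails for $\alpha_i>4$. The condition $\alpha_2>d_2+2$ of MPRR thus fails as soon as $d\ge2$. However, (B1)--(B3) hold and $\nu_1\perp\nu_2$. By Theorem~\ref{t:ae}, the Bayes factor is consistent at almost every parameter of both models, in every dimension.

\section{Discussion}\label{s:disc}

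The relevance of a summary statistic is decided by the mutual singularity of the laws of its limit under the two priors. Disjoint ranges and unequal dimensions are the two usual ways in which this occurs. Tail conditions are needed to pass from statements in prior probability to statements at a prescribed true distribution, and Theorem~\ref{t:given} gives their exact form. For empirical means, heavy tails of finite variance can affect only a null set of parameters.

Two situations with incompatible models are not settled here. Theorem~\ref{t:ld} concerns empirical means; Section~\ref{s:about1} shows that some structure is needed, but other classes of statistics may have similar rates. Also, when the two rates coincide and (B5) fails, as may happen when both rates vanish under heavy tails, we obtain only $\log B_{12}=o_P(n)$.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{l:marg}}

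We drop the index $i$, except on $d_i$, and write $\Delta=|\mu(\theta)-\mu_0|$. Fix $R$. If $\theta\in\F_n$ and $v_n\Delta\ge2R$, the event $T^n\in\B(\mu_0,R/v_n)$ implies $v_n|T^n-\mu(\theta)|>v_n(\Delta\wedge x_0)/3$. By (A2), for all $\theta\in\F_n$,
\[
G_{i,n}\{\B(\mu_0,R/v_n)\,|\,\theta\}\le C_R\{1+v_n(\Delta\wedge1)\}^{-\alpha},
\]
the case $v_n\Delta<2R$ being trivial. So $M_n(\B(\mu_0,R/v_n))\le C_RK_n$. The first claim follows from \eqref{markov} and (A1).

Assume now (A3), $\alpha>d_i$ and $\tau\ge d_i$. The upper bound follows from \eqref{K}, and (A4) gives the lower bound.

Conversely, suppose that $m/g_n\gtrsim_Pv_n^{-d_i}$, and fix $\eta>0$. Choose $b>0$ and $R$ such that, for large $n$, with probability at least $1-\eta/2$, we have both $m/g_n\ge2bv_n^{-d_i}$ and $T^n\in\B(\mu_0,R/v_n)$. For $U\ge1$, the parameters outside $S_n(U)$ contribute to $M_n(\B(\mu_0,R/v_n))$ at most
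\[
C_R\Big\{\sum_{j\ge0}(2^jU)^{-\alpha}(2^{j+1}U/v_n)^{d_i}+v_n^{-\alpha}\Big\}+\pi(\F_n^c)
\le C_R'\{U^{d_i-\alpha}+o(1)\}v_n^{-d_i}.
\]
For $U$ large, \eqref{markov} shows that their contribution to $m/g_n$ exceeds $bv_n^{-d_i}$ on this ball with probability at most $\eta/2$. With probability at least $1-\eta$, the contribution of $S_n(U)$ is then at least $bv_n^{-d_i}$. By (A3), this is (A4). \qed

\subsection*{Proof of Lemma~\ref{l:loc}}

We split off a smooth component, as in the local limit theorem of Prohorov (1952). Let $\bar u$ be the mean of $Q$ and $u_N$ the $\lambda$-density of $Q^{*N}$. The coordinates of $Q$ are independent, and each is uniform or Bernoulli up to translation. By the classical local limit theorems for these two laws, $u_N\le CN^{-d/2}$. Moreover, for each $R'$ and large $N$, $u_N(z)\gtrsim N^{-d/2}$ when $z\in\Gamma$ and $|z-N\bar u|\le R'\sqrt N$. The constants do not depend on the position of the box.

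(a) Write $P^{*k}=cQ+(1-c)Q'$, and group the summands into $\ell=\lfloor n/k\rfloor$ blocks of length $k$ and a remainder. Then $nT^n=W+W'$ in law, where $W'$ has law $Q^{*N}$ given $(N,W)$, and $N$ is binomial $(\ell,c)$. The event $N<c\ell/2$ has probability at most $e^{-c\ell/8}$. Outside it, the conditional density of $nT^n$ is at most $Cn^{-d/2}$.

(b) Since $W+N\bar u=\E(nT^n|N,W)$, we have $\E|W+N\bar u-n\mu|^2\le n\sigma^2$. For large $n$, with probability at least $1/2$, both $N\ge c\ell/2$ and $|W+N\bar u-n\mu|\le2\sigma\sqrt n$. On this event, $u_N(s-W)\gtrsim n^{-d/2}$ for all $s\in\Gamma$ with $|s-n\mu|\le R\sqrt n$.

(c) We first claim that
\[
u_N(z)\ge4^{-dN}\qquad(z\in\Gamma,\ |z-N\bar u|\le rN/4).
\]
A Bernoulli coordinate contributes at least $2^{-N}$. In a continuous coordinate $j$, the uniform law dominates one half of the uniform law on the interval of length $r/2$ centred at $z_j/N$. The $N$-fold convolution of the latter is symmetric and unimodal about $z_j$, with support of length $Nr/2$. Its density at $z_j$ is thus at least $1/N\ge2^{-N}$. This proves the claim.

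For small $\gamma>0$, put $N=\lfloor\gamma n\rfloor$, $n'=n-kN$ and $t_\gamma=(t-\gamma\bar u)/(1-k\gamma)$. Let $O$ be the open ball of centre $t_\gamma$ and radius $r\gamma/16$. If $|s/n-t|\le r\gamma/16$ and $w/n'\in O$, then $|s-w-N\bar u|\le rN/4$ for large $n$. Since $P^{*n}\ge c^NQ^{*N}*P^{*n'}$, we obtain
\[
P^{(n)}\ge(c4^{-d})^N\,P^{(n')}(O)\,\lambda_n\quad\text{on }\B(t,r\gamma/16).
\]
Cram\'er's lower bound, $\liminf n^{-1}\log P^{(n)}(O)\ge-\inf_O\Lambda^*$, holds for every law and every open set (Dembo and Zeitouni, 1998, Corollary~6.1.6). The right-hand side above is therefore at least $\exp[-n\{\Lambda^*(t_\gamma)+C\gamma\}]\lambda_n$ for large $n$. Finally, $\Lambda^*$ is continuous at the interior point $t$, so it suffices to take $\gamma$ small. \qed

\subsection*{Proof of Lemma~\ref{l:max}}

Write $\mu=\mu_i(\theta)$ and $\sigma=\sigma_i(\theta)$. It is enough to treat a fixed integer $R$. Given $\theta$, the variables $Y_l=(X_l-\mu)/\sigma$ are centred, with $\E|Y_l|^2\le1$. Let $N$ be a power of two and let $N/2<n\le N$. Put
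\[
Y_l'=Y_l\mathbf 1\{|Y_l|\le\sqrt N\},\quad Y''_l=Y_l-Y'_l,\quad
Z=\max_{m\le N}\frac{|Y'_1+\dots+Y'_m|}{\sqrt N},\quad V=\sum_{l\le N}\frac{|Y''_l|}{\sqrt N}.
\]
Either $V=0$ or $V>1$. We have $|\E Y'_l|\le N^{-1/2}$, and $\E|Y'_l|^q\le N^{q/2-1}$ for $q\ge2$. The inequalities of Doob and Rosenthal then give $\E Z^q\le C_q$, uniformly in $N$ and $\theta$.

\emph{Samples with a large jump.} The polygonal path through the points $n^{-1}\sum_{l\le n}Y''_l$, $N/2<n\le N$, has length at most
\[
\sum_{N/2<n<N}\Big\{\frac{|Y''_{n+1}|}{n+1}+\frac{V\sqrt N}{n(n+1)}\Big\}\le\frac{4V}{\sqrt N}.
\]
When $V>0$, it is covered by at most $5V$ balls of radius $N^{-1/2}$. The truncated variables move $T^n$ by at most $2\sigma Z/\sqrt N$. So the random set
\[
H_N=\bigcup_{N/2<n\le N}\B(T^n,R/\sqrt n)
\]
is then covered by at most $C_R\sigma^d(1+Z)^dV$ balls of radius $N^{-1/2}/2$.

Let $Z_l$ be defined as $Z$, with $Y'_l$ replaced by zero. It is independent of $Y_l$, is at most $Z+1$, and equals $Z$ when $Y''_l\ne0$. Hence
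\[
\E\{(1+Z)^dV\}=N^{-1/2}\sum_{l\le N}\E|Y''_l|\;\E(1+Z_l)^d\le C\sqrt N\,\E\big(|Y_1|\mathbf 1\{|Y_1|>\sqrt N\}\big).
\]
Summed over the powers of two, the last expression is at most $C\,\E|Y_1|^2\le C$.

Let $b_N(x)$ be the probability of $\{V>0,\ x\in H_N\}$, averaged over $\theta\sim\pi_i$. By \eqref{cover} and Fubini's theorem,
\[
\int\sum_N\frac{b_N(x)}{\nu_1(\B(x,N^{-1/2}))}\,\nu_1(dx)\le C_R\int\sigma^d\,d\pi_i<\infty .
\]
For $\nu_1$-almost every $x$, the terms of the series tend to zero. As $n\le N$, samples with $V>0$ contribute $o\{\nu_1(\B(x,1/\sqrt n))\}$ to $M_{i,n}(\B(x,R/\sqrt n))$.

\emph{Samples with no large jump.} If $V=0$ and $T^n\in\B(x,R/\sqrt n)$, then $\sqrt n|\mu-x|\le R+2\sigma Z$. For an integer $q\ge2$, let $\rho_q$ be the image under $\mu_i$ of the measure $\sigma^q\pi_i$, which is finite by (B2). By Markov's inequality, these samples contribute at most
\[
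C\int(1+\sqrt n|y-x|)^{-q}\rho_q(dy)\le C\sum_{j\ge0}2^{-jq}\rho_q(\B(x,2^j/\sqrt n)).
\]
For $\nu_1$-almost every $x$ and all $q$, the ratio $f_q(s)=\rho_q(\B(x,s))/\nu_1(\B(x,s))$ has a finite limit as $s\to0$, and is therefore bounded on $(0,\infty)$. By (B3), there is $\kappa=\kappa(x)$ such that $\nu_1(\B(x,2s))\le2^\kappa\nu_1(\B(x,s))$ for all $s>0$. Choose $q>\kappa$. The contribution, divided by $\nu_1(\B(x,1/\sqrt n))$, is at most
\[
C\sum_{j\ge0}2^{-j(q-\kappa)}f_q(2^j/\sqrt n).
\]
By dominated convergence, this tends to a constant multiple of $f_q(0+)$. For $i=2$ we have $\rho_q(D)=0$, so $f_q(0+)=0$ at $\nu_1$-almost every $x\in D$. \qed

\subsection*{Proof of Theorem~\ref{t:ld}(b)}

We drop the index $i$. On a ball around $\mu_0$, the functions $\Lambda^*_\theta$ are bounded and Lipschitz, uniformly in $\theta$. For $t$ inside this ball, let $\xi$ be a subgradient of $\Lambda^*_\theta$ at $t$. Then $|\xi|\le C$ and $\Lambda_\theta(\xi)=\xi\cdot t-\Lambda^*_\theta(t)$ is bounded. Also $\nabla\Lambda_\theta(\xi)=t$, since $\Lambda_\theta$ is finite everywhere. The tilted law
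\[
P_{\theta,t}(dx)=e^{\xi\cdot x-\Lambda_\theta(\xi)}P_\theta(dx)
\]
thus has mean $t$. By (B5), these laws have bounded variances and are regular with common constants.

Partition $\R^d$ into the cells $A_t=t+[0,1/n)^d$, $t\in\Z^d/n$, each of $\lambda_n$-measure one. For cells near $\mu_0$ and $s\in A_t$,
\[
\frac{dP_\theta^{(n)}}{dP_{\theta,t}^{(n)}}(s)=e^{-n\Lambda^*_\theta(t)-n\xi\cdot(s-t)}\asymp e^{-n\Lambda^*_\theta(t)}\asymp e^{-n\Lambda^*_\theta(s)},
\]
uniformly in $\theta$, $t$ and $s$. Lemma~\ref{l:loc} shows that, for large $n$, $P_{\theta,t}^{(n)}\gtrsim n^{-d/2}\lambda_n$ on $A_t$ and $P^{(n)}_{\theta,t}(A_t)\lesssim n^{-d/2}$.

Integrate over $\theta$ and put $\widetilde M_n(ds)=M_n(ds)/L_n(s)$ near $\mu_0$. We obtain $\widetilde M_n\gtrsim n^{-d/2}\lambda_n$ on $A_t$ and $\widetilde M_n(A_t)\lesssim n^{-d/2}$. The first bound is \eqref{minor} with $a_n=1$. The second gives $\widetilde M_n(\B(\mu_0,R/\sqrt n))\le C_R$, since this ball meets $O(n^{d/2})$ cells. Together with \eqref{markov}, they yield $m/g_n\asymp_PL_n(T^n)$ for each model. \qed

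\end{document}
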